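\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[a4paper,top=1.2in,bottom=1.5in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Example}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\xbm}{(X,\mathcal{B},\mu)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Rational sets, polynomial multiple recurrence\\ and a difference lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

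\begin{abstract}
A subset of $\N$ is \emph{rational} if periodic sets approximate it arbitrarily well in density, and \emph{divisible} if it meets every $u\N$ in a set of positive density. Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter proved that a rational set of positive density is an averaging set of polynomial multiple recurrence exactly when it is divisible. Their proof approximates multiple correlation sequences by nilsequences. We give a short proof in which the theory of nilsystems is replaced by an elementary Hilbert space lemma. Only the polynomial Szemer\'edi theorem and the norm convergence of unweighted polynomial averages are quoted, and the original proof uses both. The argument applies without change to commuting transformations.
\end{abstract}

\tableofcontents

\section{Introduction}

Szemer\'edi's theorem \cite{Sz} finds arithmetic progressions of every length in any set of integers of positive upper density. Furstenberg \cite{Fu} recast it as a statement about multiple recurrence, and Bergelson and Leibman \cite{BL} extended that statement to polynomial iterates. Let $T$ be an invertible measure preserving transformation of a probability space $\xbm$, let $\mu(A)>0$, and let $p_1,\ldots,p_\ell\in\Q[t]$ map $\Z$ into $\Z$ and vanish at $0$. Their theorem says that the Ces\`aro averages of
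\begin{equation}\label{eq:phi}
\varphi(n):=\mu\Big(A\cap T^{-p_1(n)}A\cap\ldots\cap T^{-p_\ell(n)}A\Big)
\end{equation}
have positive lower limit. These averages were later shown to converge \cite{HK2,L1}. Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter \cite{BKLR} restricted $n$ to a set $R\subset\N$ and studied the limit
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\frac{1}{|R\cap[1,N]|}\sum_{n=1}^N\1_R(n)\varphi(n).
\end{equation}

This paper gives a simpler proof of their main theorem. Its statement requires two definitions, in which $d$ and $\overline d$ denote density and upper density.

\begin{Def}[see \cite{BR,BKLR}]
A set $R\subset\N$ is \emph{rational} if for each $\vep>0$ some periodic set $B\subset\N$ satisfies $\overline d(R\triangle B)<\vep$. It is \emph{divisible} if each of the sets $R\cap u\N$, $u\in\N$, has positive density.
\end{Def}

If $R$ is rational, then all the densities $d(R\cap u\N)$ exist, by approximation from the periodic case. The squarefree numbers form a rational set that is not divisible, and their shift by $-1$ is divisible \cite{BR}.

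\begin{Def}[see {\cite[Definition 1.2]{BKLR}}]
A set $R\subset\N$ is an \emph{averaging set of polynomial multiple recurrence} if the limit \eqref{eq:limit} exists and is positive for every sequence $\varphi$ as in \eqref{eq:phi}. Requiring this only for $\ell=1$ defines an \emph{averaging set of polynomial single recurrence}.
\end{Def}

\begin{Th}[{\cite[Theorem 1.4]{BKLR}}]\label{th:main}
For a rational set $R\subset\N$ of positive density, the following conditions are equivalent:
\begin{enumerate}[(a)~~]
\item $R$ is divisible;
\item $R$ is an averaging set of polynomial single recurrence;
\item $R$ is an averaging set of polynomial multiple recurrence.
\end{enumerate}
\end{Th}

The substance lies in (a) $\Rightarrow$ (c). The polynomial Szemer\'edi theorem gives recurrence along the subgroups $q\Z$, whereas the progressions that approximate $R$ may all miss $0$. We show that once $u$ is sufficiently divisible, the averages of $\varphi$ along all progressions inside $u\Z$ are nearly equal. A lower bound for one of them is then a lower bound for all.

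It costs nothing to work with a measure preserving action $(T^v)_{v\in\Z^r}$, and the reader interested only in Theorem~\ref{th:main} may take $r=1$. By a \emph{polynomial} we mean a map $\Z\to\Z^r$ whose coordinates belong to $\Q[t]$. Its coefficients are vectors in $\Q^r$.

\begin{Th}\label{th:key}
Let $T$ be a measure preserving $\Z^r$-action on $\xbm$, let $\mu(A)>0$, let $p_1,\ldots,p_\ell\colon\Z\to\Z^r$ be polynomials vanishing at $0$, and define $\varphi$ by \eqref{eq:phi}. Then there are $u\in\N$ and $\delta>0$ such that the following limits exist and satisfy
\begin{enumerate}[(i)~~]
\item $\displaystyle\lim_{N\to\infty}\frac1N\sum_{n=1}^N\varphi(qn+b)\geq\delta$ for all $q\in u\N$ and $b\in u\Z$;
\item $\displaystyle\lim_{N\to\infty}\frac1N\sum_{n=1}^N\1_R(n)\varphi(n)\geq\delta\, d(R\cap u\N)$ for every rational set $R\subset\N$.
\end{enumerate}
\end{Th}

The proof of Theorem~\ref{th:main} in \cite{BKLR} uses Leibman's decomposition of $\varphi$ into a nilsequence and a null sequence \cite{L2,L3}, which rests on the Host--Kra structure theorem \cite{HK1}. It then applies equidistribution on the connected components of a nilmanifold, together with a uniform recurrence theorem proved in an appendix. Andreevski and Hern\'andez \cite{AH} recently found a short proof of the decomposition that also covers commuting transformations. It starts from a theorem of Frantzikinakis \cite{Fr}, and so it too depends on Host--Kra theory. The commuting case of Theorem~\ref{th:main}, asked for in \cite[Question 2.10]{BKLR}, follows from Theorem~\ref{th:key}; it can also be obtained by inserting the result of \cite{AH} into the original argument.

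Our proof uses no nilsequences, uniformity seminorms or characteristic factors. Nilsystems are not needed for the two theorems that we quote, either. The main step is a difference lemma of van der Corput type, Lemma~\ref{l:vdc}, which we iterate by Bergelson's PET induction \cite{Be}. The device behind the lemma is to split a Hilbert space along the span of limits of averages, and to replace such a limit by a finite average over a moving window. It derives from the reducible functions of Walsh \cite{Wa} and is used in this form in \cite{AH}, which is the closest earlier work in method. The averages in \cite{AH} carry weights, and nilsequences enter in order to handle those weights. Our observation is that, for comparing progressions, unweighted averages suffice and the induction needs no structural input.

\paragraph{Structure of the paper:}
Section~\ref{s:rec} has three subsections. Subsection~\ref{ss:means} states the two quoted theorems, Subsection~\ref{ss:stable} contains the difference lemma and the induction, and Subsection~\ref{ss:proof} deduces Theorems~\ref{th:key} and~\ref{th:main}. Section~\ref{s:dyn}, which is not needed for these, recovers the dynamical generalization of Theorem~\ref{th:main} from \cite{BKLR}. The appendix contains a short compactness argument used in Subsection~\ref{ss:proof}.

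\section{Progressions and recurrence}\label{s:rec}

\subsection{Means along progressions}\label{ss:means}

We first state the two results that are taken from the literature. In both, $T$ is a measure preserving $\Z^r$-action on a probability space $\xbm$, with $r$ arbitrary. Functions and Hilbert spaces in this section are real, and $T^vf:=f\circ T^v$.

\begin{Th}[see {\cite[Theorem A]{BL}}]\label{th:BL}
If $\mu(A)>0$ and the polynomials $p_1,\ldots,p_\ell$ vanish at $0$, then $\mu(A\cap T^{-p_1(n)}A\cap\ldots\cap T^{-p_\ell(n)}A)>0$ for some $n\in\N$.
\end{Th}

\begin{Th}[see \cite{Wa} and {\cite[Theorem 1.1]{ZK}}]\label{th:W}
For all polynomials $p_1,\ldots,p_k$ and all $f_1,\ldots,f_k\in L^\infty(\mu)$, the averages
$$
\frac{1}{N-M}\sum_{n=M+1}^{N}\ \prod_{i=1}^kT^{p_i(n)}f_i\qquad(M,N\in\Z)
$$
converge in $L^2(\mu)$ as $N-M\to\infty$.
\end{Th}

A \emph{progression} is a set $P=q\Z+b$ with $q\in\N$ and $b\in\Z$. We say that a bounded sequence $a\colon\Z\to H$ in a Hilbert space \emph{has means} if for every progression $P$, with difference $q$, there is a vector $M_Pa\in H$ such that
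\begin{equation}\label{eq:mean}
\lim_{J\to\infty}\ \sup_{b\in P}\ \Big\|M_Pa-\frac1J\sum_{j=1}^Ja(b+qj)\Big\|=0.
\end{equation}
Theorem~\ref{th:W}, applied to the polynomials $p_i(qn+b)$, says that the sequence $\prod_iT^{p_i(n)}f_i$ has means in $L^2(\mu)$. Hence so does every \emph{correlation sequence}
\begin{equation}\label{eq:corr}
\psi(n)=\int_X\prod_{i=1}^kT^{p_i(n)}f_i\,d\mu .
\end{equation}
Here the polynomials need not be distinct or vanish at $0$. The sequence \eqref{eq:phi} is of this form.

\subsection{Correlation sequences are stable}\label{ss:stable}

In this subsection we compare the means of a correlation sequence along different progressions.

\begin{Def}\label{d:stable}
A sequence $\psi\colon\Z\to\R$ is \emph{stable} if it has means and for every $\vep>0$ there is $u\in\N$ such that
$$
|M_P\psi-M_Q\psi|\leq\vep\quad\text{for all progressions }P,Q\subset u\Z .
$$
\end{Def}

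\begin{Remark}\label{r:closed}
Since $u$ may be replaced by any of its multiples, the stable sequences form a vector space. Moreover, a sequence $\psi$ that has means is stable provided that, for every $\vep>0$, there are $q\in\N$ and a stable $\psi'$ with $|\psi-\psi'|\leq\vep$ on $q\Z$. Indeed, if $u$ works for $\psi'$ and $\vep$, then $qu$ works for $\psi$ and $3\vep$.
\end{Remark}

\begin{Prop}\label{p:stable}
Every correlation sequence is stable.
\end{Prop}

The inductive step is supplied by the following lemma.

\begin{Lemma}[Difference lemma]\label{l:vdc}
Suppose that $a\colon\Z\to H$ has means and that $n\mapsto\langle a(n+m),a(n)\rangle$ is stable for every $m\in\Z$. Then $n\mapsto\langle f,a(n)\rangle$ is stable for every $f\in H$.
\end{Lemma}

\begin{proof}
We may assume that $\|a(n)\|\leq1$ for all $n$. For each $f\in H$ the sequence $\langle f,a(n)\rangle$ has means, namely $\langle f,M_Pa\rangle$. Let $V$ be the set of those $f$ for which it is stable. By Remark~\ref{r:closed}, $V$ is a closed subspace of $H$.

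We claim that $M_Pa\in V$ for every progression $P=q\Z+b$. Let $\vep>0$. If $n\in q\Z$ then $n+b\in P$, so \eqref{eq:mean} provides $J$ such that
$$
\Big|\langle M_Pa,a(n)\rangle-\frac1J\sum_{j=1}^J\langle a(n+b+qj),a(n)\rangle\Big|\leq\vep\quad\text{for all }n\in q\Z .
$$
Each of the $J$ summands is a stable sequence in $n$, and the claim follows from Remark~\ref{r:closed}.

Now let $f\in V^\perp$. By the claim, all the means $\langle f,M_Pa\rangle$ vanish. A sequence whose means all vanish is stable, so $f\in V$ and hence $f=0$. Thus $V=H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stable}]
Since $T$ preserves $\mu$, adding one polynomial to all the $p_i$ does not change the sequence $\psi$ in \eqref{eq:corr}. We may therefore assume that no $p_i$ is constant. The \emph{weight} of a finite family of non-constant polynomials is $(w_1,w_2,\ldots)$, where $w_j$ is the number of distinct leading coefficients among its members of degree $j$. Two weights are compared at the largest index where they differ. This is a well-ordering, and we use induction on the weight. The empty family gives $\psi=1$, which is stable.

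Suppose that the family is not empty, and let $p_1$ be a member of least degree $e$. Put $q_i:=p_i-p_1$ and $I:=\{i: q_i\text{ is not constant}\}$. Then
$$
\psi(n)=\langle f,a(n)\rangle,\qquad\text{where}\quad f:=\prod_{i\notin I}T^{q_i(0)}f_i,\quad a(n):=\prod_{i\in I}T^{q_i(n)}f_i .
$$
Subtracting $p_1$ leaves the leading terms of degree greater than $e$ unchanged. In degree $e$ it translates the leading coefficients, and exactly one of the $w_e$ distinct values becomes $0$. So $(q_i)_{i\in I}$ has smaller weight than $(p_i)$. For each $m\in\Z$,
$$
\langle a(n+m),a(n)\rangle=\int_X\prod_{i\in I}T^{q_i(n+m)}f_i\cdot T^{q_i(n)}f_i\,d\mu
$$
is a correlation sequence whose family has this same smaller weight, because $q_i(n+m)$ and $q_i(n)$ have the same leading term. It is stable by the induction hypothesis. Since $a$ has means, Lemma~\ref{l:vdc} shows that $\psi$ is stable.
\end{proof}

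\subsection{Averaging recurrence along rational sets}\label{ss:proof}

It remains to find one progression inside $u\Z$ on which $\varphi$ has a large mean. For this we use the following consequence of Theorem~\ref{th:BL}, which is proved in the appendix.

\begin{Lemma}\label{l:unif}
For $\varphi$ as in Theorem~\ref{th:key} there is $K\in\N$ such that
$$
\varphi(m)+\varphi(2m)+\ldots+\varphi(Km)\geq 1/K\quad\text{for all }m\in\N .
$$
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{th:key}]
(i) Take $K$ from Lemma~\ref{l:unif} and put $\delta:=1/(2K^2)$. By Proposition~\ref{p:stable} there is $u$ such that the means of $\varphi$ along any two progressions in $u\Z$ differ by at most $\delta$. Averaging the inequality of Lemma~\ref{l:unif} over $m\in u\N$ gives
$$
M_{u\Z}\varphi+M_{2u\Z}\varphi+\ldots+M_{Ku\Z}\varphi\geq1/K .
$$
One of these $K$ means is at least $2\delta$. Therefore $M_P\varphi\geq\delta$ for every progression $P\subset u\Z$.

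(ii) For $B\subset\N$ write $\sigma_N(B):=\frac1N\sum_{n=1}^N\1_B(n)\varphi(n)$. Given $\vep>0$, choose a periodic set $B$ with $\overline d(R\triangle B)<\vep$, and a period $q$ of $B$ that is divisible by $u$. Then $B=\N\cap(P_1\cup\ldots\cup P_s)$ for distinct residue classes $P_i$ modulo $q$, each of which is contained in $u\Z$ or disjoint from it. By (i), and since $\varphi\geq0$,
$$
\lim_{N\to\infty}\sigma_N(B)=\frac1q\sum_{i=1}^sM_{P_i}\varphi\geq\delta\,d(B\cap u\N)\geq\delta\big(d(R\cap u\N)-\vep\big).
$$
As $0\leq\varphi\leq1$, both the upper and the lower limit of $\sigma_N(R)$ lie within $\vep$ of $\lim_N\sigma_N(B)$. Letting $\vep\to0$ shows that $\sigma_N(R)$ converges and that its limit is at least $\delta\,d(R\cap u\N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:key}(ii), the limit \eqref{eq:limit} exists and is at least $\delta\,d(R\cap u\N)/d(R)$. Thus (a) implies (c). Clearly (c) implies (b). Finally, given $u\in\N$, take the rotation $x\mapsto x+1$ on $\Z/u\Z$ with $A=\{0\}$, $\ell=1$ and $p_1(t)=t$. The limit \eqref{eq:limit} then equals $d(R\cap u\N)/(u\,d(R))$, so (b) implies (a).
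\end{proof}

The next example shows that convergence and uniform recurrence for $\varphi$ alone would not be enough, and that Proposition~\ref{p:stable} is the essential step.

\begin{Example}
Let $\psi(n)=0$ if $n\neq0$ and the exponent of $2$ in $n$ is odd, and let $\psi(n)=1$ otherwise. For each $j$, this sequence agrees with a periodic one outside $2^j\Z$, so it has means. It satisfies the conclusion of Lemma~\ref{l:unif}, since $\psi(m)+\psi(2m)=1$ for $m\in\N$. Nevertheless, the set $\{n\in\N:\psi(n)=0\}$ is rational and divisible.
\end{Example}

\section{Extending Theorem~\ref{th:main} to rational discrete spectrum}\label{s:dyn}

In \cite[Theorem 1.8 and Subsection 3.4]{BKLR}, rationality is weakened to a dynamical hypothesis. That version also follows from Theorem~\ref{th:key}(i).

Let $S$ be the left shift on $\{0,1\}^\Z$ and let $\nu$ be an $S$-invariant probability measure. It has \emph{rational discrete spectrum} if the eigenfunctions whose eigenvalues are roots of unity span a dense subspace of $L^2(\nu)$. The point $\1_R\in\{0,1\}^\Z$ is \emph{quasi-generic} for $\nu$ along an increasing sequence $(N_k)$ if $\frac1{N_k}\sum_{n=1}^{N_k}g(S^n\1_R)\to\int g\,d\nu$ for every continuous $g$. We write $d^{(N_k)}$ for density along the intervals $[1,N_k]$.

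\begin{Th}[cf.\ {\cite[Theorem 1.8]{BKLR}}]
Let $R\subset\N$, and let $\1_R$ be quasi-generic along $(N_k)$ for a measure $\nu$ with rational discrete spectrum. Pass to a subsequence so that $d^{(N_k)}(R\cap P)$ exists for each of the countably many progressions $P$. Then
$$
\lim_{k\to\infty}\frac1{N_k}\sum_{n=1}^{N_k}\1_R(n)\varphi(n)
$$
exists for every $\varphi$ as in \eqref{eq:phi}. It is positive for all such $\varphi$ if and only if $d^{(N_k)}(R\cap u\N)>0$ for all $u\in\N$.
\end{Th}

\begin{proof}
Take $u$ and $\delta$ from Theorem~\ref{th:key} and let $\vep>0$. The function $g(y):=y(0)$ lies within $\vep/2$, in $L^2(\nu)$, of an $S^q$-invariant function for some $q\in u\N$. Hence, for all $j\in\N$,
$$
\lim_{k\to\infty}\frac1{N_k}\sum_{n=1}^{N_k}|\1_R(n+qj)-\1_R(n)|=\int|g\circ S^{qj}-g|\,d\nu\leq\vep .
$$
Shifting the summation index in $\sigma_{N_k}(R)$ by $qj$, we obtain
$$
\limsup_{k\to\infty}\Big|\sigma_{N_k}(R)-\frac1{N_k}\sum_{n=1}^{N_k}\1_R(n)\varphi(n+qj)\Big|\leq\vep .
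$$
By \eqref{eq:mean} there is $J$ such that $\frac1J\sum_{j=1}^J\varphi(n+qj)$ is within $\vep$ of $M_{q\Z+n}\varphi$ for every $n$. Averaging over $j\leq J$, we see that the upper and lower limits of $\sigma_{N_k}(R)$ lie within $2\vep$ of $\sum_Pd^{(N_k)}(R\cap P)\,M_P\varphi$, where $P$ runs over the residue classes modulo $q$. This sum is at least $\delta\,d^{(N_k)}(R\cap u\N)$. Letting $\vep\to0$ gives convergence and the ``if'' part. The ``only if'' part follows from the rotations on $\Z/u\Z$, as before.
\end{proof}

\appendix
\section{Uniformity of recurrence under dilations}

Lemma~\ref{l:unif} is a weak form of the uniformity results in \cite{BHMP} and \cite[Appendix A]{BKLR}, and the idea of averaging such an inequality over dilations goes back to Varnavides \cite{Va}. We derive it directly from Theorem~\ref{th:BL} by a standard compactness argument.

\begin{proof}[Proof of Lemma~\ref{l:unif}]
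Choose $D,s\in\N$ such that $p_i(Dn)=\sum_{j=1}^sc_{ij}n^j$ with all $c_{ij}\in\Z^r$. Let $G:=(\Z^r)^s$ and define polynomials $\tilde p_i\colon\Z\to G$ by $\tilde p_i(n):=(c_{i1}n,\ldots,c_{is}n^s)$. The group $G$ acts by shifts on the compact metrizable space $\{0,1\}^G$, in which we consider the clopen sets
$$
C:=\{y:y(0)=1\},\qquad C_n:=\{y:y(0)=y(\tilde p_1(n))=\ldots=y(\tilde p_\ell(n))=1\}.
$$
For $m\in\N$ define a homomorphism $h_m\colon G\to\Z^r$ by $h_m(v_1,\ldots,v_s):=mv_1+\ldots+m^sv_s$, and let $\nu_m$ be the image of $\mu$ under the map $x\mapsto\big(\1_A(T^{h_m(v)}x)\big)_{v\in G}$. This measure is shift-invariant. Since $h_m(\tilde p_i(n))=p_i(Dnm)$, we have
$$
\nu_m(C)=\mu(A)\qquad\text{and}\qquad\nu_m(C_n)=\varphi(Dnm).
$$

If the lemma fails, then for each $K$ there is $m_K$ with $\varphi(km_K)<1/K$ for $1\leq k\leq K$. Any weak* limit point $\nu$ of the sequence $(\nu_{m_K})$ is then a shift-invariant probability measure with $\nu(C)=\mu(A)>0$ and $\nu(C_n)=0$ for all $n\in\N$. This contradicts Theorem~\ref{th:BL}, applied to the shift action of $G$, the set $C$ and the polynomials $\tilde p_i$.
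\end{proof}

\end{document}
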